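# Dispersive Lineshapes without the Renewal Assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by observations of memory in single molecule trajectories, we study the Anderson-Kubo oscillator when the sojourn times follow a power law and are correlated in an arbitrary way. We derive a lower bound on the lineshape and find the exact range of heights of the resonance predicted by renewal theory. Correlations can raise this peak without limit, but cannot lower it below a universal fraction of its renewal value, 0.4747… for a $t^{-5/2}$ tail. For every stationary modulation and almost every coupling, the exponent of the peak is fixed by a persistence exponent. We give sharp bounds on that exponent and on the dimension of the set of exceptional couplings.

---

Ever since the work of Anderson and Kubo (AK) [1,2], the oscillator with a randomly jumping frequency has been a standard model of spectral lines in condensed phases. Jung, Barkai, and Silbey (JBS) [3] replaced its exponential sojourn times by arbitrary ones and obtained the two state lineshape in closed form. They found that power-law sojourn times produce peaks at the bare frequencies which survive fast modulation. Goychuk extended the solution to $N$-state semi-Markov noise and to general quantum dynamics [4,5]. Later work treated dephasing by aging noise [6] and fluctuations of power spectra [7]. Most recently, Bianucci and Mannella proved that single long sojourns govern the long-lag cumulants of power-law renewal noise at every order [8]. In all of these theories the sojourn times are independent once the sequence of states is given.

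Single molecule experiments often contradict this assumption. Successive sojourn times are correlated in enzymes [9], in blinking quantum dots [10,11], and in blinking organic molecules [12]. Such memory is to be expected. Suppose, for example, that a perturber moves near a chromophore in a matrix which itself rearranges slowly. One configuration of the matrix then controls many consecutive visits, and long sojourns come in groups. Particular kinds of memory can be described by hidden states or by random walks with correlated waiting times [13,14], but each model must be solved separately.

This raises the question of *universality*: how much of the JBS resonance follows from the sojourn time probability density functions (PDFs), and how much from independence? We answer it by allowing all stationary processes with the given PDFs, with no Markov, renewal, mixing, or ergodic assumption. The main results are the lower bound on the lineshape in Eq. (8), the exact range of peak heights in Eq. (14), the peak exponent in Eqs. (19) and (20), and its sharp range in Eq. (22).

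As in Ref. [3], the dipole obeys $\dot\mu=i\omega(t)\mu$ with $|\mu|=1$, and $\omega(t)=\mp\omega_0$ when the perturber is in the state $|\pm\rangle$. The statistics of the perturber do not depend on the coupling $\lambda=2\omega_0>0$. Let $A(t)$ be the time spent in $|-\rangle$ during $[0,t]$. A general stationary process need not have a spectral density, so we keep a homogeneous width $\gamma>0$. The lineshape is

$$
I(\omega)=\frac1\pi\,\mathrm{Re}\int_0^\infty dt\,e^{-st}\left\langle e^{i\lambda A(t)}\right\rangle ,\qquad s=\gamma+i\delta,\quad \delta=\omega+\omega_0 . \tag{1}
$$

A singular resonance appears as a divergence of $I(-\omega_0)$ when $\gamma\to0$. The resonance at $+\omega_0$ is obtained by exchanging the states. Time is measured in a fixed unit, $C$ denotes constants independent of $\gamma$ and $t$, and $\asymp$ means equality up to such constants.

Let $h_\pm$ be PDFs with finite means $\tau_\pm$, and put $\nu=1/(\tau_++\tau_-)$. We call a stationary two state process *admissible* if its sojourns in $|\pm\rangle$ with length in $(t,t+dt)$ begin at the mean rate $\nu h_\pm(t)dt$. Nothing is assumed about joint distributions. We write $X$ and $Y$ for sojourn times distributed according to $h_+$ and $h_-$, and consider the dispersive case

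$$
H_+(t)=\int_t^\infty h_+(t')\,dt'\sim c\,t^{-\alpha},\qquad 1<\alpha<2 . \tag{2}
$$

One consequence of Eq. (2) will be used repeatedly. Suppose that $|g_\gamma(x)|\le C\min(x,x^2)$ and that $g_\gamma$ tends to a continuous function $g$ uniformly on compact subsets of $(0,\infty)$. Then

$$
\lim_{\gamma\to0}\gamma^{-\alpha}\langle g_\gamma(\gamma X)\rangle=\alpha c\int_0^\infty dx\,g(x)\,x^{-1-\alpha}. \tag{3}
$$

Indeed, Eq. (2) gives the limit on $\epsilon<x<1/\epsilon$, and the two remaining ranges contribute $O(\epsilon^{2-\alpha})$ and $O(\epsilon^{\alpha-1})$. For $g=zx-1+e^{-zx}$ with $\mathrm{Re}\,z>0$ the integral equals $\Gamma(-\alpha)z^\alpha$.

For independent sojourn times the JBS lineshape is [3]

$$
I_R(\omega)=\frac\nu\pi\,\mathrm{Re}\left[\frac{\tau_+}{z_+}+\frac{\tau_-}{z_-}-\left(\frac1{z_+}-\frac1{z_-}\right)^2\frac{(1-\hat h_+)(1-\hat h_-)}{1-\hat h_+\hat h_-}\right], \tag{4}
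$$

where $z_\pm=\gamma+i(\omega\pm\omega_0)$ and $\hat h_\pm$ is the Laplace transform of $h_\pm$ at $z_\pm$. For small $s=z_+$ the square bracket is $s^{-2}\langle sX-1+e^{-sX}\rangle+O(1)$. Hence, as $\gamma\to0$ at fixed $\delta/\gamma$,

$$
I_R(\omega)\sim K\,\mathrm{Re}\,s^{\alpha-2},\qquad K=\nu\alpha c\,\Gamma(-\alpha)/\pi . \tag{5}
$$

This symmetric peak is our reference.

Without independence the sum over paths that leads to Eq. (4) is no longer a geometric series. We therefore work with one path at a time. Define

$$
\mathcal E[f]=\frac1{2\pi}\iint dt\,dt'\,e^{-\gamma|t-t'|}f(t)f^*(t'),
$$

and let $f_T=e^{-i\omega t}\mu(t)$ on $[0,T]$ and zero elsewhere. Then $\mathcal E[f_T]/T$ is the periodogram of the path, normalized to unit area and convolved with a Lorentzian of half width $\gamma$. For a stationary process its mean tends to $I(\omega)$ as $T\to\infty$. The form $\mathcal E$ is positive, so $\mathcal E^{1/2}$ obeys the triangle inequality.

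Since $e^{-\gamma|t|}/2\gamma$ is the Green function of $\gamma^2-\partial_t^2$, we have $\mathcal E[f]=(\gamma/\pi)\int f^*v$, where $\gamma^2v-v''=f$. Expanding $\int(|u'-v'|^2+\gamma^2|u-v|^2)\ge0$ gives

$$
\mathcal E[f]\ge\frac\gamma\pi\int dt\left(2\,\mathrm{Re}\,u^*f-|u'|^2-\gamma^2|u|^2\right) \tag{6}
$$

for every continuous, piecewise smooth $u$ of compact support. On each sojourn we choose $u$ to solve $\gamma^2u-u''=f_T$ and to *vanish at both ends*. The right side of Eq. (6) becomes a sum of nonnegative terms $(\gamma/\pi)\int f_T^*u$, one per sojourn. The relative phases of the sojourns, which carry the memory, drop out. This Dirichlet decoupling is closely related to the chessboard estimate of Giuliani, Lebowitz, and Lieb for one dimensional free energies [15].

On a sojourn $|t|<L/2$ we have $f_T=e^{-i\Delta t}$ up to a constant phase, where $\Delta$ is the detuning from the frequency of that state. The solution is

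$$
u=\frac1{\gamma^2+\Delta^2}\left[e^{-i\Delta t}-\cos\frac{\Delta L}2\,\frac{\cosh\gamma t}{\cosh(\gamma L/2)}+i\sin\frac{\Delta L}2\,\frac{\sinh\gamma t}{\sinh(\gamma L/2)}\right].
$$

Integrating, we find $\pi\mathcal E[f_T]\ge\sum_jD(L_j,\Delta_j)$, where the sum runs over the sojourns into which $[0,T]$ is divided and

$$
D(L,\Delta)=\frac{\gamma}{\gamma^2+\Delta^2}\left[L-\frac{2\gamma}{\gamma^2+\Delta^2}\,\frac{\cosh\gamma L-\cos\Delta L}{\sinh\gamma L}\right]\ge0 . \tag{7}
$$

The mean number of complete sojourns of length $L<T$ in the window is $\nu(T-L)h_\pm(L)dL$. Dividing by $T$ and using monotone convergence, we obtain

$$
I(\omega)\ge\frac\nu\pi\sum_\pm\int_0^\infty dL\,h_\pm(L)\,D(L,\omega\pm\omega_0). \tag{8}
$$

This is our first result. *It holds for every admissible process, at every frequency, width, and coupling.*

The inequality for a single path requires neither stationarity nor finite means, and it holds for any number of states. For instance, let a two state path have $N$ sojourns and spend the times $T_\pm$ in $|\pm\rangle$. Since $\gamma D(L,0)\ge L-2/\gamma$, the integral of its periodogram against $\gamma^2/[\gamma^2+(\omega\pm\omega_0)^2]$ is at least $T_\pm/T-2N/(\gamma T)$. Whenever $N/T\to0$, as for the Lévy PDFs of Ref. [3], the measured spectrum therefore collapses onto two lines with weights $T_\pm/T$, however the system was prepared.

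We now set $\omega=-\omega_0$ in Eq. (8) and keep only the $+$ term, for which $\gamma^2D=x-2\tanh(x/2)$ with $x=\gamma L$. The partial fraction expansion

$$
x-2\tanh\frac x2=\sum_{j=1,3,5,\dots}\frac{8x^3}{\pi^2j^2(x^2+\pi^2j^2)}
$$

can be integrated term by term in Eq. (3), using $\int_0^\infty dx\,x^{2-\alpha}/(1+x^2)=\pi/(2|\cos(\pi\alpha/2)|)$. Comparison with Eq. (5) gives

$$
\liminf_{\gamma\to0}\frac{I(-\omega_0)}{I_R(-\omega_0)}\ge\kappa(\alpha)=\frac{4(1-2^{-1-\alpha})\,\zeta(1+\alpha)}{\pi^\alpha\,\Gamma(-\alpha)\,|\cos(\pi\alpha/2)|}=4(1-2^{1+\alpha})\,\zeta(-\alpha), \tag{9}
$$

where the last step is the functional equation of the Riemann zeta function. The constant is positive, tends to 1 as $\alpha\to1$, and tends to 0 as $\alpha\to2$. No correlation can remove the JBS peak or reduce its exponent.

To see which peaks occur we need a class of solvable correlated processes. Call a sojourn in $|+\rangle$ followed by one in $|-\rangle$ a cycle, and a finite string of cycles a *block*. Let $Q$ be a finite measure on blocks such that the number of $|\pm\rangle$ sojourns with length in $(t,t+dt)$, integrated over $Q$, is $h_\pm(t)dt$. We join independent blocks drawn from the normalized $Q$ and take the stationary version of this regenerative process. It is ergodic, and blocks begin at the rate $\nu Q(dB)$, so it is admissible.

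Let $T_B$ be the duration of a block, $A_B$ its time in $|-\rangle$, and $f_B$ the restriction of $e^{-i\omega t}\mu(t)$ to it. Pairs of times in different blocks, with $j\ge0$ complete blocks between them, contribute $\mathrm{Re}(a_1a_2\chi^j)/(\pi\langle T_B\rangle)$ to $I$. Here $\chi=\langle e^{-sT_B+i\lambda A_B}\rangle$, and the factors $a_1,a_2$ from the two end blocks are at most $\langle T_B\rangle$ in modulus. In all our examples the law of $A_B$ has an absolutely continuous part, so $\chi$ has a limit different from 1 as $s\to0$. The sum over $j$ is then bounded, and

$$
I(\omega)=\nu\int Q(dB)\,\mathcal E[f_B]+O(1). \tag{10}
$$

As a first example, let each $X$ repeat its predecessor with probability $q<1$ and otherwise be drawn afresh, while the $Y$'s are independent. This is the discrete autoregressive scheme of Jacobs and Lewis [16]; repeated waiting times were also used in Ref. [14]. The blocks are the runs of equal $X$.

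The terms of Eq. (10) that involve a $|-\rangle$ sojourn are bounded. Such a sojourn paired with itself gives at most $2Y/(\pi|s-i\lambda|)$. Paired with another sojourn it gives at most the product of two independent lengths, and the mean number of pairs per block is finite. Two $|+\rangle$ sojourns that are $j$ cycles apart belong to one run with probability $q^j$. Summing over $j$, with $w=q\hat h_-(s-i\lambda)$, gives

$$
I=\frac\nu\pi\,\mathrm{Re}\,\frac1{s^2}\left\langle sX-1+e^{-sX}+\frac{w(1-e^{-sX})^2}{1-we^{-sX}}\right\rangle+O(1). \tag{11}
$$

We apply Eq. (3) and expand in $w$. The coefficient of $w^j$ is a second difference in $j$ of $jsX-1+e^{-jsX}$, so that

$$
I=K\,\mathrm{Re}\left[Ms^{\alpha-2}\right]+o(\gamma^{\alpha-2}),\qquad
M=1+\sum_{j\ge1}\left(q\langle e^{i\lambda Y}\rangle\right)^j\left[(j+1)^\alpha-2j^\alpha+(j-1)^\alpha\right]. \tag{12}
$$

For $q=0$ we recover Eq. (5). For $q>0$ the factor $M$ is in general complex. Even a short memory thus changes the height of the peak and makes it *asymmetric* at leading order, which does not happen for any renewal process obeying Eq. (2). The reason is that neighboring long sojourns interfere, with a relative phase $\lambda Y$.

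As the next example we control this phase exactly, for arbitrary given $h_\pm$ and $\lambda$. Choose $a$ so large that both PDFs have positive mass on $[0,a]$, and let $p(y)$ be the PDF proportional to $\min(h_-(y),a)$ on $[0,a]$. For independent $Y_i$ drawn from $p$, let $p_k$ be the density of $\lambda(Y_1+\dots+Y_k)$ modulo $2\pi$. Since $p_1$ is bounded, its nonconstant Fourier coefficients are square summable and their moduli have supremum below 1. Hence $p_k\to1/2\pi$ uniformly, and we can fix $k\ge3$ with $\max p_{k-1}\le2\min p_k$. If we condition on $\lambda\sum Y_i=\phi$ modulo $2\pi$, each $Y_i$ has the density

$$
p(y)\,p_{k-1}(\phi-\lambda y)/p_k(\phi)\le2p(y)\le Ch_-(y).
$$

We separate these $k$ sojourns by $k-1$ sojourns in $|+\rangle$, drawn from $h_+$ conditioned on $X\le a$, and call the result a *link*. A link lasts at most $2ka$ and advances the phase $\lambda A$ by exactly $\phi$ modulo $2\pi$.

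For each $L>L_0\ge a$ we form a special block of $n=n(L)\le CL$ sojourns in $|+\rangle$ of length $L$, each followed by an independent link. Its weight in $Q$ is $h_+(L)dL/n(L)$. The long sojourns use up exactly the part of $h_+$ above $L_0$. The links use at most $CH_+(L_0)h_\pm$, which is below $h_\pm/2$ for large $L_0$. The unused parts of $h_+$ and $h_-$ have equal mass, and we assign them to blocks of one cycle with independent sojourn times. The resulting process has exactly the PDFs $h_\pm$.

At $\delta=0$ the one-cycle blocks contribute $O(1)$ to Eq. (10), because $X\le L_0$ and $|-\rangle$ is off resonance. The links of a special block, taken alone, have $\mathcal E\le(2kan)^2/2\pi$. The integral of this over $Q$ is at most $C\langle X\rangle$. By the triangle inequality, the divergent leading term of $I$ comes from the long sojourns alone. It equals $(\nu/\pi\gamma^2)\langle g_\gamma(\gamma X)\rangle$, where for $x=\gamma L>\gamma L_0$

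$$
g_\gamma(x)=x-1+e^{-x}+\frac{(1-e^{-x})^2}{n}\sum_{1\le i<j\le n}\cos[(j-i)\phi]\;e^{-(j-i-1)x}\left\langle e^{-\gamma d_{ij}}\right\rangle , \tag{13}
$$

and $g_\gamma=0$ otherwise. Here $d_{ij}\le2ka(j-i)$ is the total duration of the links between long sojourns $i$ and $j$.

First take $\phi=\pi$ and $n=\lceil L\rceil$. For each $i$ the sum over $j$ alternates, has decreasing terms, and starts with a negative one. Together with the positivity of $\mathcal E$ this gives $0\le g_\gamma\le x-1+e^{-x}$. At fixed $x$ we have $n\to\infty$ as $\gamma\to0$, and

$$
g_\gamma\to x-1+e^{-x}-\frac{(1-e^{-x})^2}{1+e^{-x}}=x-2\tanh\frac x2
$$

uniformly on compact sets. By Eq. (3), $I/I_R\to\kappa(\alpha)$.

Next take $\phi=0$ and constant $n$. Then $0\le g_\gamma\le C\min(x,x^2)$ and $g_\gamma\to(nx-1+e^{-nx})/n$, so $I/I_R\to n^{\alpha-1}$. Dividing the weight of the special blocks between these two choices gives every value from $\kappa$ to $n^{\alpha-1}$.

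Finally take $\phi=0$ and $n=\lceil L\rceil$. Then $g_\gamma\ge0$ tends to $x$ uniformly on compact sets. The integral in Eq. (3) diverges at the origin, so $I/I_R\to\infty$. Combining these cases with Eq. (9), we arrive at

$$
\left\{\lim_{\gamma\to0}\frac{I(-\omega_0)}{I_R(-\omega_0)}\right\}=[\kappa(\alpha),\infty], \tag{14}
$$

where the set runs over the admissible processes for which the limit exists. *This is the exact range of peak heights for every coupling and every pair of finite-mean PDFs obeying Eq. (2). Every value is attained by an ergodic process.*

The height of the peak is therefore not universal, and we turn to its exponent. We temporarily drop Eq. (2) and use only that $A(t)$ has stationary increments and $0\le\dot A\le1$. The argument thus applies to the lowest frequency of any bounded stationary modulation, including continuous ones. Define the persistence probability and its exponent by

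$$
P(t)=\mathrm{Prob}[A(t)\le1],\qquad \beta=\liminf_{t\to\infty}\frac{-\ln P(t)}{\ln t}. \tag{15}
$$

Unlike the survival probability, $P$ tolerates brief interruptions. The threshold 1 does not affect $\beta$. Indeed, if $A(nt)\le y$, at least half of the $n$ consecutive windows of length $t$ have increments at most $2y/n$. Stationarity then gives

$$
\mathrm{Prob}[A(t)\le2y/n]\ge\tfrac12\,\mathrm{Prob}[A(nt)\le y]. \tag{16}
$$

Let $\rho$ be the spectral measure of $\langle e^{i\lambda A(t)}\rangle$ and put $F=\gamma\int_0^\infty dt\,e^{-\gamma t+i\lambda A(t)}$. From Eq. (1),

$$
W(\lambda,\gamma)\equiv\pi\gamma I(-\omega_0)=\int\frac{\gamma^2\,\rho(d\xi)}{\gamma^2+\xi^2}=\langle|F|^2\rangle ,
$$

which is nondecreasing in $\gamma$. The mean square of $\gamma\int_0^{1/\gamma}dt\,e^{i\lambda A(t)}$ is at most $\int\min(1,4\gamma^2/\xi^2)\rho(d\xi)\le5W$. When $\lambda A(1/\gamma)\le1$, the real part of this time average is at least $\cos1>1/2$. Using Eq. (16) with $n=\lceil2\lambda\rceil$, we find for every coupling

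$$
W(\lambda,\gamma)\ge\tfrac1{20}\,\mathrm{Prob}[\lambda A(1/\gamma)\le1]\ge\tfrac1{40}\,P(n/\gamma). \tag{17}
$$

The reverse inequality can fail when distant sojourns interfere constructively. We show that this happens only for few couplings. The method of averaging over a parameter follows the theory of projections of fractal sets [17]. Estimates of spectral measures for almost every parameter are also known for special deterministic flows [18].

Fix $0<b<\beta'<\min(\beta,1)$, so that $P(t)\le Ct^{-\beta'}$. Let $\gamma=2^{-j}$ and $\ell=C_1\gamma^{-b/\beta'}$, with $C_1$ so large that $P(\ell)\le\gamma^b/8$. Call a time $t$ *trapped* if $A(t+\ell)-A(t)\le1$, and split $F=F_1+F_2$ into the integrals over trapped and untrapped times. Since $|F_1|\le1$, we have $\langle|F_1|^2\rangle\le\langle|F_1|\rangle\le P(\ell)$. If $W(\lambda,\gamma')\ge\gamma'^{\,b}$ for some $\gamma'\in(\gamma/2,\gamma]$, then $W(\lambda,\gamma)\ge\gamma^b/2$, and therefore

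$$
V(\lambda)\equiv\langle|F_2|^2\rangle\ge\gamma^b/8 .
$$

Let $J$ be a unit interval of couplings. Its indicator function is bounded by a constant times a translate of the Fejér kernel $(1-\cos\lambda)/\pi\lambda^2$, whose Fourier transform is bounded and vanishes outside $[-1,1]$. When $|F_2|^2$ is integrated against this kernel, only pairs $t'<t$ with $A(t)-A(t')\le1$ survive. As $t'$ is untrapped, they also satisfy $t-t'<\ell$. Hence

$$
\int_JV\,d\lambda\le C\gamma\int_0^\ell P(t)\,dt\le C\gamma\,\ell^{1-\beta'} . \tag{18}
$$

The same bound holds for $\gamma^2V_1$, where $V_1=\langle|\partial_\lambda F_2|^2\rangle$, because $\gamma A(t)e^{-\gamma t}\le e^{-\gamma t/2}$. Moreover $|V'|\le V/\gamma+\gamma V_1$. Divide $J$ into cells of length $\gamma$. As in Gallagher's proof of the large sieve [19], on each cell

$$
\max V\le\int_{\rm cell}\left(V/\gamma+|V'|\right)d\lambda\le\int_{\rm cell}\left(2V/\gamma+\gamma V_1\right)d\lambda .
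$$

By Eq. (18) these maxima sum to at most $C\ell^{1-\beta'}$. The number of cells on which $V$ reaches $\gamma^b/8$ is thus at most $C\ell^{1-\beta'}\gamma^{-b}\le C\gamma^{-b/\beta'}$.

A coupling with $W\ge\gamma^b$ for arbitrarily small widths lies in such a cell for infinitely many $j$. The sum $\sum_j2^{jb/\beta'}2^{-jd}$ converges for $d>b/\beta'$, so these couplings have Hausdorff dimension at most $b/\beta'$. Letting $\beta'$ increase, we obtain for $0<b<\min(\beta,1)$

$$
\dim_H\left\{\omega_0:\ I(-\omega_0)\ge\gamma^{b-1}\text{ for arbitrarily small }\gamma\right\}\le\frac b{\min(\beta,1)} . \tag{19}
$$

Each of these sets has Lebesgue measure zero. We combine this with Eq. (17), using $W\le1$ when $\beta=0$, and conclude that *for every stationary modulation with $\beta\le1$ and almost every coupling,*

$$
\limsup_{\gamma\to0}\frac{\ln I(-\omega_0)}{\ln(1/\gamma)}=1-\beta . \tag{20}
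$$

If the limit in Eq. (15) exists, Eq. (17) shows that this one exists too. For $\beta>1$ the left side is at most zero for almost every coupling. Thus a power-law resonance occurs at a typical coupling if and only if $\beta<1$.

The dimension in Eq. (19) cannot be lowered for any $0<b<\beta\le1$. With probability proportional to $2^{-j\beta}$, $j\ge1$, let the perturber follow a square wave with a uniformly random time origin and all sojourns equal to $L=2^j$. The event $A(t)\le1$ requires $L\ge t-1$ and has conditional probability at least $1/4$ when $L\ge2t$. Hence $P(t)\asymp t^{-\beta}$.

Take $b'<b$ and $\gamma=L^{-\beta/b'}$, and suppose that $\lambda L=2\pi m+\vartheta$ with $m$ an integer and $|\vartheta|\le\gamma L$. Then $e^{i\lambda A(t)-i\vartheta t/2L}$ is periodic, and the modulus of its mean tends to $1/2$ as $L\to\infty$. So $\rho$ has an atom of weight at least $L^{-\beta}/C$ within $\gamma$ of the origin, and $W\ge\gamma^{b'}/C$. For $\sigma>1$, the numbers that lie within $2^{-j\sigma}$ of a multiple of $2^{-j}$ for infinitely many $j$ form a set of dimension $1/\sigma$ [20]. After rescaling by $2\pi$, the set in Eq. (19) therefore has dimension at least $b'/\beta$ for every $b'<b$.

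It remains to relate $\beta$ to the sojourn time PDFs. We return to admissible processes obeying Eq. (2). The probability of staying in $|+\rangle$ throughout $[0,t]$ is $\nu\int_t^\infty H_+$, so $P(t)\ge t^{1-\alpha}/C$. The opposite bound depends on the *short* sojourns in the other state, through $G(y)=\int_0^yh_-$.

Let $1\le L\le t/4$ and suppose that $A(t)\le1$, so that at least $3t/4$ is spent in $|+\rangle$. One possibility is that $|+\rangle$ sojourns longer than $L$ cover at least $t/4$ of the window. By the Markov inequality this has probability at most $4\nu\int_L^\infty xh_+(x)dx\le CL^{1-\alpha}$.

Otherwise at least $t/2L$ sojourns in $|+\rangle$ meet the window, and at least $t/4L$ complete sojourns in $|-\rangle$ lie between them. The total length of the latter is at most 1, so at least $t/8L$ of them are no longer than $8L/t$. The mean number of such sojourns in the window is at most $\nu tG(8L/t)$. A second use of the Markov inequality gives

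$$
P(t)\le CL^{1-\alpha}+8\nu L\,G(8L/t). \tag{21}
$$

If $G(y)\le Cy^r$ with $r>0$, the choice $L=t^{r/(\alpha+r)}$ balances the two terms, and

$$
\frac{(\alpha-1)\,r}{\alpha+r}\le\beta\le\alpha-1 . \tag{22}
$$

*When $G(y)\asymp y^r$ at small $y$, every value in this range occurs with the given PDFs.* To see this, put $y(L)=G^{-1}(H_+(L))\asymp L^{-\alpha/r}$, so that $y(X)$ has the PDF $h_-$. Fix $0\le\theta\le\alpha/r$. For $L>L_0$ form blocks of $n=\lceil L^\theta\rceil$ identical cycles $(L,y(L))$ with weight $h_+(L)dL/n$, and fill in the rest with one-cycle blocks as before.

A special block has $T_B\asymp L^{1+\theta}$ and $A_B\le C$. Those longer than $2t$ cover a fraction $\asymp t^{-\beta_\theta}$ of the time axis, where $\beta_\theta=(\alpha-1)/(1+\theta)$. By Eq. (16), $P(t)\ge t^{-\beta_\theta}/C$. On the other hand $\mathcal E[f_B]\le\min(T_B^2,T_B/\gamma)$, so Eq. (10) gives

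$$
I(-\omega_0)\le C\left\langle X\min(X^{1+\theta},1/\gamma)\right\rangle+O(1)\le C\gamma^{\beta_\theta-1}.
$$

Together with Eq. (17), these two bounds show that $P(t)\asymp t^{-\beta_\theta}$ and that $I(-\omega_0)\asymp\gamma^{\beta_\theta-1}$ at every coupling. As $\theta$ varies, $\beta_\theta$ covers the whole range in Eq. (22).

We illustrate the results with the PDF for which JBS found their peaks, $h_\pm(t)=(\tau^3/2\pi t^5)^{1/2}e^{-\tau/2t}$. Here $\alpha=3/2$ and $K=\sqrt{2\tau}/3\pi$. Whatever the correlations, and at every coupling,

$$
\liminf_{\gamma\to0}\gamma^{1/2}I(\pm\omega_0)\ge\kappa(3/2)\,\frac{\sqrt{2\tau}}{3\pi},\qquad
\kappa(3/2)=\frac{3(4\sqrt2-1)\,\zeta(5/2)}{4\pi^2}=0.4747\ldots , \tag{23}
$$

and this constant is attained. Since $G(y)$ vanishes faster than any power, Eq. (21) forces $P(t)=t^{-1/2+o(1)}$. Every stationary process with these PDFs therefore has $I(\pm\omega_0)=\gamma^{-1/2+o(1)}$ for almost every $\omega_0$, so the JBS exponent is universal in their example. If $h_-$ is replaced by an exponential, then $r=1$ and this universality is lost. Renewal theory still predicts the exponent $1/2$ at $-\omega_0$, but correlations produce every exponent from $1/2$ to $4/5$, and no other at a typical coupling.

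In summary, we have extended the theory of dispersive resonances from renewal processes to arbitrary stationary modulation. The sojourn time PDFs alone guarantee the peak and fix its smallest possible height. Memory can produce every larger height and can skew the profile. At almost every coupling the exponent is determined by persistence, and its possible values are set by the long sojourns in one state together with the short sojourns in the other. The extremal processes were built to show that the bounds are sharp and are not proposed as models of a particular material. For infinite mean sojourn times, as in quantum dots, Eqs. (8), (14), and (22) do not apply, although the single-path inequality does.

---

[1] P. W. Anderson, J. Phys. Soc. Jpn. **9**, 316 (1954).

[2] R. Kubo, J. Phys. Soc. Jpn. **9**, 935 (1954).

[3] Y. Jung, E. Barkai, and R. J. Silbey, *Dispersive Lineshape Theory*, arXiv:cond-mat/0008234; Chem. Phys. **284**, 181 (2002).

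[4] I. Goychuk, Phys. Rev. E **70**, 016109 (2004).

[5] I. Goychuk and P. Hänggi, Chem. Phys. **324**, 160 (2006).

[6] J. Schriefl, M. Clusel, D. Carpentier, and P. Degiovanni, Phys. Rev. B **72**, 035328 (2005).

[7] M. Niemann, H. Kantz, and E. Barkai, Phys. Rev. Lett. **110**, 140603 (2013).

[8] M. Bianucci and R. Mannella, arXiv:2611.23092; arXiv:2612.26074.

[9] H. P. Lu, L. Xun, and X. S. Xie, Science **282**, 1877 (1998).

[10] F. D. Stefani, X. Zhong, W. Knoll, M. Han, and M. Kreiter, New J. Phys. **7**, 197 (2005).

[11] S. Volkán-Kacsó, P. A. Frantsuzov, and B. Jankó, Nano Lett. **10**, 2761 (2010).

[12] J. P. Hoogenboom, J. Hernando, M. F. García-Parajó, and N. F. van Hulst, J. Phys. Chem. C **112**, 3417 (2008).

[13] A. V. Chechkin, M. Hofmann, and I. M. Sokolov, Phys. Rev. E **80**, 031112 (2009).

[14] J. Klamut and T. Gubiec, Entropy **23**, 1576 (2021).

[15] A. Giuliani, J. L. Lebowitz, and E. H. Lieb, Commun. Math. Phys. **286**, 163 (2009).

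[16] P. A. Jacobs and P. A. W. Lewis, J. R. Stat. Soc. B **40**, 94 (1978).

[17] R. Kaufman, Mathematika **15**, 153 (1968).

[18] A. I. Bufetov and B. Solomyak, Adv. Math. **260**, 84 (2014).

[19] P. X. Gallagher, Mathematika **14**, 14 (1967).

[20] I. Borosh and A. S. Fraenkel, Indag. Math. **34**, 193 (1972).
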